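\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Reflectionless impurities in the $t$-$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite, charge conserving impurities which cause no backscattering in a
$t$-$J$ chain are characterized for every $J\neq0$. Backscattering is said to
be absent if all time dependent correlation functions on one side of the
impurity are those of the clean chain. At the supersymmetric point this is
proved to happen if and only if the impurity derives from a unitary solution
of the Yang--Baxter equation. In particular the impurity of Bed\"urftig,
E\ss{}ler and Frahm leaves the response of the leads unchanged at any
temperature, frequency and bias. For $J\neq0,\pm2t$ only additional host sites
and a twist are possible. Both results follow because a reflectionless
impurity is fixed by its one-particle transmission matrix.
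\end{abstract}
\maketitle

Electrons confined to one dimension are unusually sensitive to defects. Kane
and Fisher \cite{KF} showed that in a Luttinger liquid with repulsive
interactions a weak barrier grows under renormalization until it blocks the
current. The process responsible is backscattering. This raises the question
of which impurities can interact strongly with a correlated host and yet avoid
that process altogether.

Candidates are supplied by the Quantum Inverse Scattering Method (QISM), in
which one vertex of an integrable chain may be given a different quantum space
\cite{AJ} or a shifted spectral parameter \cite{shift}. Bed\"urftig, E\ss{}ler
and Frahm \cite{BEF} used this freedom to insert a four-state site with a
continuous coupling $\alpha$ into the supersymmetric $t$-$J$ chain. They found
the zero temperature stiffnesses to be unchanged to leading order in the
system size, and proposed integrability and the absence of backscattering as
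the reason. For a shifted vertex in the Heisenberg chain the reflection
amplitude of a single particle had been shown to vanish \cite{EPR}, and in
field theory factorized scattering severely restricts simultaneous reflection
and transmission \cite{DMS}. More recently, impurities which can be displaced
by local unitary transformations have been studied as topological defects
\cite{top}. Shifted vertices provide examples \cite{Sinha}. Ueda {\em et al.}\
\cite{Ueda} showed that such defects transmit every wave packet, even in
nonintegrable chains, and conjectured a converse. In all of these works the
algebraic structure is the starting point. It has lately been derived from the
conservation of the energy current \cite{Resh}, but for translation invariant
chains only.

In this letter we start from the absence of backscattering and derive the
structure. We assume neither supersymmetry, nor spin conservation, nor any
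higher conservation law, and the impurity may have any finite number of
states. The connection proposed in \cite{BEF} turns out to be an equivalence,
valid for all impurities of the supersymmetric chain and at all temperatures.
We also settle the problem away from the supersymmetric point, where no Bethe
Ansatz is available.

Each host site carries the space $V$ spanned by
$|\!\uparrow\rangle,|\!\downarrow\rangle,|0\rangle$, and
$X^{ab}=|a\rangle\langle b|$. Basis states are built by applying creation
operators in the order of the sites. A number conserving operator on
consecutive sites is then an ordinary matrix, and all tensor products below
are ungraded. With $t=1$ the bond hamiltonian is
\begin{equation}
 h=-\sum_{\sigma}\left(X^{\sigma0}\otimes X^{0\sigma}
   +X^{0\sigma}\otimes X^{\sigma0}\right)-J|S\rangle\langle S|,\qquad
 |S\rangle=\frac{|\!\uparrow\downarrow\rangle-|\!\downarrow\uparrow\rangle}
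 {\sqrt2},
\end{equation}
and the clean chain is $H_0=\sum_jh_{j,j+1}$. An impurity consists of a finite
dimensional Hilbert space $W$ with electron number $n_W$, placed between the
sites $0$ and $1$, and a hermitian operator $k$ on $V_0\otimes W\otimes V_1$
which conserves the total electron number $N$:
\begin{equation}
 H=\sum_{j\neq0}h_{j,j+1}+k. \label{H}
\end{equation}
As $W$ may contain host sites, this covers couplings of any finite range. The
impurity is {\em irreducible} if no projector on $W$ other than $0$ and $1$
commutes with both $k$ and $n_W$. Every impurity is a direct sum of
irreducible ones.

We call the impurity {\em reflectionless} if, at some temperature $0<T<\infty$
and some chemical potential $\mu$,
\begin{equation}
 \langle O_1(t_1)\cdots O_n(t_n)\rangle
 =\langle O_1(t_1)\cdots O_n(t_n)\rangle_0 \label{def}
\end{equation}
for all $n$, all times, and all number conserving operators $O_i$ on finitely
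many sites $j\geq1$. The right hand side refers to the clean infinite chain.
In words, nothing sent towards the impurity from the right lead produces an
echo. We need two general facts about one dimensional chains with finite range
interactions \cite{Araki}. The Gibbs states and time evolutions have
thermodynamic limits which do not depend on boundary terms, and
$\langle O^\dagger O\rangle>0$ for every local $O\neq0$.

At $J=2$ one has $h_{12}+n_1+n_2=1-\Pi$, where
$\Pi|ab\rangle=\pm|ba\rangle$ with the minus sign if both $a$ and $b$ are
electrons. The corresponding solution of the Yang--Baxter equation is
$\check R(u)=(1+iu\Pi)/(1+iu)$ \cite{tJ}. Our results are as follows.

(A) {\em An impurity is reflectionless if and only if its irreducible
components are. In that case (\ref{def}) holds for all $T>0$ and $\mu$, and in
both leads.}

(B) {\em For $J=2$ an irreducible impurity is reflectionless if and only if
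there is a rational function $L(u):V\otimes W\to W\otimes V$, number conserving
and unitary for real $u$, such that}
\begin{align}
 \check R(u-v)\,L_1(u)L_2(v)&=L_1(v)L_2(u)\,\check R(u-v), \label{RLL}\\
 k+n_0+n_1+2n_W&=L(0)^\dagger(1-\Pi)L(0)+iL(0)^\dagger L'(0)+{\rm const}.
 \label{logder}
\end{align}

(C) {\em For $J\neq0,\pm2$ an irreducible impurity is reflectionless if and
only if, in a suitable basis of $W$ and up to a constant, $H$ is the clean
chain with $n\geq0$ additional sites and one twisted bond
$(g^\dagger\otimes1)h(g\otimes1)$, where $g\in U(2)$ acts on the states
$\uparrow,\downarrow$.}

In (B), $L_1=L\otimes1$ and $L_2=1\otimes L$, while $\check R$ and $\Pi$ act
on the two adjacent copies of $V$. Eq.~(\ref{RLL}) is the intertwining
relation of the graded QISM in braid form, and (\ref{logder}) states that
$H+2N$ is the logarithmic derivative of the transfer matrix. The case $J=-2$
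reduces to (B) by $c_j\to(-1)^jc_j$ and $H\to-H$, which preserve the criterion
(\ref{crit}) below.

%
%
We begin by showing that a reflectionless impurity can be moved. The idea of
reconstructing a hidden system from correlations in its accessible part is
taken from quantum system identification \cite{ident}. Let $\delta$ be the
commutator with the hamiltonian. In the clean chain
\begin{equation}
 X_j^{\sigma0}=-\langle0|h_{j,j+1}|\sigma\rangle_{j+1}
 =-\sum_aX_{j+1}^{a0}\left(\delta X_{j+1}^{\sigma\sigma}
  -[h_{j+1,j+2},X_{j+1}^{\sigma\sigma}]\right)X_{j+1}^{\sigma a}, \label{gen}
\end{equation}
and the $X^{\sigma0}$ together with their adjoints generate all matrices on
$V$. Every local operator is therefore a polynomial ${\cal P}$ in operators
$\delta^nO$, with the $O$ acting on sites $j\geq1$. Let ${\cal P}_0$ and
${\cal P}_{\rm imp}$ be the values of such a polynomial in the two chains. We
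claim that (\ref{def}) implies
\begin{equation}
 {\cal P}_0=0\quad\Longrightarrow\quad{\cal P}_{\rm imp}=0. \label{crit}
\end{equation}
If all the $O$ conserve $N$, time derivatives of (\ref{def}) give
$\langle{\cal P}_{\rm imp}^\dagger{\cal P}_{\rm imp}\rangle
=\langle{\cal P}_0^\dagger{\cal P}_0\rangle_0=0$, and the claim follows. In
general we may assume that each $O$ changes $N$ by a definite amount $q(O)$,
and each monomial by the same amount $q$. Choose a large remote block of the
right lead, with normalized states $|\nu\rangle$ of $\nu$ electrons. Replace
$O$ by $O\otimes\sum_\nu|\nu-q(O)\rangle\langle\nu|$ and $\delta$ by
$\delta-[H_{\rm far},\cdot\,]$, where $H_{\rm far}$ is the sum of the bonds
touching the block. Multiply from the right by $|\nu\rangle\langle\nu|$, with
$\nu$ in the middle of its range. The result is a polynomial in number
conserving operators and their time derivatives. It equals
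${\cal P}\otimes|\nu-q\rangle\langle\nu|$ in both chains, so (\ref{crit})
holds in general.

By (\ref{crit}) the map $\iota:{\cal P}_0\mapsto{\cal P}_{\rm imp}$ is a well
defined $*$-homomorphism on the local operators of the clean chain. It is the
identity on the right lead and commutes with $\delta$ and $[N,\cdot\,]$. By
(\ref{gen}) it sends the matrices of site $0$ to operators on $V_0\otimes W$.
Put $W_0=W$ and $k_0=k$. Every representation of a full matrix algebra is a
multiple of the defining one, so there is a unitary
$U_0:V\otimes W_0\to W_{-1}\otimes V$ with
$\iota(X_0)=U_0^\dagger(1\otimes X)U_0$. The operator
$U_0(n_0+n_W)U_0^\dagger-n_0$ acts on $W_{-1}$ only and defines its electron
number. Since $\iota$ commutes with $\delta$, the difference
$k_0-\iota(h_{01})$ commutes with site $1$. Thus
$k_0=U_0^\dagger(h_{01}-m_0)U_0$ with a hermitian $m_0$ on $W_{-1}\otimes V$.

It follows that $U_0HU_0^\dagger$ is again of the form (\ref{H}), with the
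impurity between the sites $-1$ and $0$. In this frame $\iota$ is the identity
on all sites $j\geq0$, and the step can be repeated. We obtain number
conserving unitaries $U_j:V\otimes W_j\to W_{j-1}\otimes V$ and number
conserving hermitian operators $m_j$ on $W_{j-1}\otimes V$ such that the
coupling on the bond $(j,j+1)$ is
\begin{equation}
 k_j=U_j^\dagger(h_{j,j+1}-m_j)U_j
    =U_{j+1}h_{j,j+1}U_{j+1}^\dagger-m_{j+1}. \label{move}
\end{equation}

So far $U_j$ is defined for $j\leq0$. To continue to the right, consider the
mirror image of (\ref{crit}). For fixed $\dim W$ it is a set of polynomial
equations for the matrix elements of $k$. By Hilbert's basis theorem finitely
many of them imply the rest, and these contain time derivatives up to some
order $r$. They hold for $k_{-r}$, because this impurity can be moved $r$
sites to the right, where $r$ commutators starting in its left lead do not
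involve it. Hence $k_{-r}$ can be moved to the right indefinitely. The first
$r$ steps retrace the previous ones. Indeed,
$\langle0|k_j|\sigma\rangle_j=-U_{j+1}X^{\sigma0}_{j+1}U_{j+1}^\dagger$ fixes
$U_{j+1}$ up to a change of basis in $W_{j+1}$, and then (\ref{move}) fixes
$m_{j+1}$ and $k_{j+1}$. So (\ref{move}) holds for all integers $j$.

Conversely, assume (\ref{move}). On a long open chain the $U_j$ carry the
impurity to the left end, without affecting $N$ or the sites $j\geq1$. There
it is a boundary term, and (\ref{def}) follows for all $T>0$ and $\mu$. The
same argument applies to the other lead. Thus (\ref{def}), (\ref{crit}) and
(\ref{move}) are equivalent. Since ${\cal P}_{\rm imp}$ is block diagonal for
a direct sum, (A) is proved. For the present models, and with perfect
transmission understood as (\ref{def}), this is the converse conjectured in
\cite{Ueda}.

%
%
{}From now on the impurity is reflectionless and irreducible. We first show
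that
\begin{equation}
 c_{j-1}U_j=U_jc_j\ \text{ for all }j\leq j_0,\quad c_j\in{\rm End}\,W_j
 \qquad\Longrightarrow\qquad c_j={\rm const}\cdot1. \label{schur}
\end{equation}
The $c_j$ represent one local operator in different frames, and this operator
commutes with the image of $\iota$. Let ${\cal C}$ be the $*$-algebra of all
local operators with that property. Each of its elements acts on $W_j$ alone
for sufficiently negative $j$, so $\dim{\cal C}\leq(\dim W)^2$. The commuting
derivations $\delta$ and $[N,\cdot\,]$ preserve ${\cal C}$. If ${\cal C}$
contains more than the scalars, they annihilate a projector $p\neq0,1$ in
${\cal C}$. For $p$ one can take a central projector if there is one.
Otherwise ${\cal C}$ is a full matrix algebra, and one takes a common
eigenprojector of the two commuting traceless hermitian generators. Now $p$ is
trivial on the right lead. If $j\leq0$ were the leftmost site on which it
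acts, the element $\langle0|\cdot|\sigma\rangle_{j-1}$ of $[H,p]=0$ would give
$[X_j^{\sigma0},p]=0$, a contradiction. So $p$ acts on $W$ only, contrary to
irreducibility. This proves (\ref{schur}). Its mirror image, for $j\geq j_0$,
follows in the same way.

Eliminating $k_j$ from (\ref{move}) we find a site dependent version of
Sutherland's equation \cite{Suth},
\begin{equation}
 h\,U_jU_{j+1}-U_jU_{j+1}\,h=m_jU_jU_{j+1}-U_jm_{j+1}U_{j+1}. \label{suth}
\end{equation}
By a {\em solution} we mean any sequence of number conserving unitary $U_j$
and hermitian $m_j$, $j\in\mathbb{Z}$, obeying (\ref{suth}). For two solutions
with the same $U_j$, (\ref{move}) shows that the difference of the $m_{j+1}$
acts on $W_j$ only and satisfies the hypothesis of (\ref{schur}). The $U_j$ of
our impurity therefore determine the $m_j$ and $k$ up to a constant.

%
%
Next we describe a solution by its action on a few particles in a reference
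state $e$. We use the empty band, $e=0$, and later the polarized band,
$e=\,\uparrow$. For the latter we require $J\neq0,\pm2$ and that $U_j$ and
$m_j$ also conserve $N_\uparrow$. In both cases $h|ee\rangle=0$. Sites which
are not in the state $e$ are called particles. An isolated particle of type
$a$ has a hopping amplitude $t_a\neq0$ and a site energy $\epsilon_a$. For
$e=0$ these do not depend on $a$. For $e=\,\uparrow$ the particles are holes,
with $t_a=-1$ and $\epsilon_a=0$, and magnons, with $t_a=J/2$ and
$\epsilon_a=-J$.

The particle number on $W_j$ is its electron number if $e=0$, and minus its
number of up spins if $e=\,\uparrow$. We shift it so that its lowest value,
which does not depend on $j$, is zero. Let $F_j\subset W_j$ be the subspace
without particles. Write $U_j^{ba}:W_j\to W_{j-1}$ for the entry of $U_j$ with
incoming site state $a$ and outgoing site state $b$. Then $U_j^{ee}$ maps
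$F_j$ unitarily onto $F_{j-1}$, and we use it to identify all $F_j$ with one
space $F$.

A {\em word} is a product $U_p^{b_pa_p}\cdots U_q^{b_qa_q}$ over consecutive
sites. A solution is {\em minimal} if every $W_j$ is spanned (i) by words
applied to the $F_q$ with $q\geq j$, and also (ii) by adjoints of words
applied to the $F_p$ with $p\leq j$. Our impurity gives a minimal solution. To
see this let $Y_j$ be the orthogonal complement of the span in (ii). Then
$U_j(V\otimes Y_j)\subset Y_{j-1}\otimes V$, so $\dim Y_j\leq\dim Y_{j-1}$.
For sufficiently negative $j$ the dimension is constant and the inclusion is
an equality. Applying (\ref{schur}) to the projectors on $Y_j\neq W_j$ gives
$Y_j=0$ there, and hence everywhere. Property (i) is the mirror image. For a
site independent solution, (i) already implies (ii): by unitarity the
complement of $Y$ is invariant under words, and it contains $F$.

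Let $x$ and $y$ be configurations of $\ell$ particles, with positions
$x_1<\dots<x_\ell$ and $y_1<\dots<y_\ell$ and with given types. Define
$Z(y|x)\in{\rm End}\,F$ as the word with incoming configuration $x$ and
outgoing configuration $y$, taken between the spaces $F$ over any interval
which contains all particles. Unitarity gives $\|Z(y|x)\|\leq1$. Inside this
word $W_j$ holds $\#\{x_i>j\}-\#\{y_i>j\}$ particles. Therefore $Z(y|x)=0$
unless $y_i\leq x_i$ for all $i$. Moreover, if $x_i<y_{i+1}$ for some $i$,
then $Z$ is the product of the amplitude of the first $i$ particles and that
of the others. The element of (\ref{suth}) without particles shows that the
restriction $E$ of $\langle e|m_j|e\rangle$ to $F$ is independent of $j$.
Summing (\ref{suth}) over a long interval we obtain
\begin{equation}
 H_0Z-ZH_0=EZ-ZE. \label{HZ}
\end{equation}
The following rigidity property is the main step towards (B) and (C).

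(R) {\em If two minimal solutions have the same $F$, the same $E$ and the same
one-particle amplitudes $Z$, there are unique unitaries
$G_j:W_j\to\tilde W_j$, equal to the identity on $F$, with
$G_{j-1}U_j=\tilde U_jG_j$.}

We first prove that $\Delta=Z-\tilde Z$ vanishes. Otherwise let $\ell\geq2$ be
the smallest particle number with $\Delta\neq0$, and let $d$ be the smallest
displacement $\sum_i(x_i-y_i)$ of a nonzero entry with $\ell$ particles. By
factorization, nonzero entries have $y_{i+1}\leq x_i$ for all $i$. Those with
displacement $d$ thus have $x_{i+1}-x_i\leq d$. Among them we can therefore
choose $\Delta(y|x)$ with the largest width $\sum_i(x_i-x_1)$. Let $x'$ be
obtained from $x$ by moving the first particle one site to the left. Consider
the entry $(y|x')$ of (\ref{HZ}) for $\Delta$. Its displacement is $d-1$, so
only hopping terms which raise the displacement to $d$ can contribute. Those
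from $H_0\Delta$ have incoming configuration $x'$, whose width exceeds that of
$x$ by $\ell-1$, and so they vanish. In those from $\Delta H_0$ one particle
of $x'$ hops to the right. This increases the width further, unless it is the
first particle. What remains is $t_a\Delta(y|x)=0$, a contradiction.

The rest of (R) is the usual uniqueness argument for minimal realizations
\cite{Kalman}. By (ii), a linear combination of words applied to $F$ vanishes
exactly if every further word maps it to a vector orthogonal to $F$. This is a
condition on $Z$ alone. By (i), sending each word applied to $F$ to the same
word of the second solution therefore defines a bijection $G_j$. It is the
only intertwiner equal to the identity on $F$, and it conserves the particle
number. As $U_j$ and $\tilde U_j$ are unitary, $c_j=G_j^\dagger G_j$ satisfies
$c_{j-1}U_j=U_jc_j$. It equals $1$ on $F$, and hence everywhere by (i). This
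proves (R).

%
%
The one-particle amplitudes $s_d(x)=Z(x-d|x)$ are $2\times2$ matrices in the
particle type, with entries in ${\rm End}\,F$. They vanish for $d<0$, and
(\ref{HZ}) reads
\begin{equation}
 t_b\left[s_d^{ba}(x)+s_{d-2}^{ba}(x)\right]
 -t_a\left[s_d^{ba}(x+1)+s_{d-2}^{ba}(x-1)\right]
 =[E,s_{d-1}^{ba}(x)]+(\epsilon_a-\epsilon_b)s_{d-1}^{ba}(x).
\end{equation}
Suppose that $t_a=t_b$ and $\epsilon_a=\epsilon_b$, and that $s^{ba}_{d-1}$
and $s^{ba}_{d-2}$ do not depend on $x$. Then $s^{ba}_d(x)$ is linear in $x$,
with slope proportional to $[E,s^{ba}_{d-1}]$. It is bounded, so the slope is
zero. By induction these entries are all independent of $x$ and commute with
$E$. The only other entries convert a hole into a magnon or vice versa. For
them $|t_a|\neq|t_b|$, and the lowest nonzero $s_d^{ba}(x)$ would be
proportional to $(t_b/t_a)^x$, which is unbounded. So these entries vanish. We
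call $s(z)=\sum_ds_dz^d$ the {\em transmission matrix}. For $|z|<1$ it gives
the action of $Z$ on the wave $z^x$.

Two consequences follow from (R). First, the shifted sequence $U_{j-1}$ has
the same $E$ and $s$ as $U_j$. Using the resulting $G_j:W_j\to W_{j-1}$ to
identify all $W_j$ with $W$, we obtain a site independent $U_j=U$. If
$A,B,C,D$ denote its blocks in the one-particle sector, then
$s(z)=D+zC(1-zA)^{-1}B$ is rational. For $\xi'=z(1-zA)^{-1}B\xi$ the unitary
$U$ maps the pair $(\xi,\xi')$ to $(s(z)\xi,\xi'/z)$, so $s(z)$ is unitary for
$|z|=1$.

Second, a unitary on $F$ which commutes with $E$ and $s$ extends by (R) to a
family as in (\ref{schur}), and is thus a scalar. This applies to
$e^{i\theta E}$. Hence $E$ is a number, which we remove by a shift of the
$m_j$, and $[H_0,Z]=0$. Since $s$ is unitary on the circle, its commutant is
closed under adjoints and is spanned by unitaries. We conclude that
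\begin{equation}
 c\in{\rm End}\,F,\quad[c,s(z)]=0\ \text{ for all }z
 \qquad\Longrightarrow\qquad c={\rm const}\cdot1. \label{schur2}
\end{equation}

%
%
We can now prove (B). Take $J=2$ and $e=0$. As the $U_j$ conserve $N$, we may
replace $H$ by $H+2N$ and $h$ by $1-\Pi=i\check R'(0)$. Suppose first that a
unitary $L$ satisfies (\ref{RLL}). The derivative with respect to $u$ at
$u=v=0$ is (\ref{suth}) with
\begin{equation}
 U=L(0),\qquad m=-iL'(0)U^\dagger, \label{Um}
\end{equation}
and (\ref{move}) becomes (\ref{logder}). So every impurity of the form
(\ref{logder}) is reflectionless. In particular the Yang--Baxter equation for
$\check R$ gives, for each real $u$, a solution with impurity space $V$ and
$U=\check R(-u)$. We denote it by $V(u)$. Its space $F$ is spanned by
$|0\rangle$, and by spin rotation invariance its transmission matrix is a
scalar function.

For the converse we let the unknown impurity exchange places with $V(u)$. Two
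solutions placed next to each other form a solution on $W\otimes\tilde W$,
with unitary $(1\otimes\tilde U)(U\otimes1)$ and with
$\tilde m+\tilde Um\tilde U^\dagger$ in place of $m$. The transmission
matrices multiply and the operators $E$ add. Hence $V(u)\otimes W$ and
$W\otimes V(u)$ have the same $F$, $E$ and $s$.

Both are minimal for small $u$. At $u=0$ the entry $(ba)$ of the first maps
$|c\rangle\otimes w$ to $|a\rangle\otimes U^{bc}w$, so it inherits property
(i) from $W$. The second is equivalent to the first by means of $U$. A finite
set of words applied to $F$ thus gives a basis of each space at $u=0$, and
therefore also for small $u$.

Now (R) provides a number conserving unitary intertwiner
$L(u):V(u)\otimes W\to W\otimes V(u)$. By uniqueness it does not depend on
$j$, and $L(0)=U$. It maps one of the two bases to the other, so it is
rational in $u$ and regular at $u=0$. Its unitarity then extends to all real
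$u$. Similarly $\check R(u-v)$ intertwines $V(u)\otimes V(v)$ with
$V(v)\otimes V(u)$, by the Yang--Baxter equation. Both sides of (\ref{RLL})
therefore intertwine $V(u)\otimes V(v)\otimes W$ with
$W\otimes V(v)\otimes V(u)$, and both are the identity on $F$. For small $u,v$
the first of these triple products has property (i), by the argument just
given. So the two sides agree near the origin and, being rational,
everywhere. Finally (\ref{Um}) solves (\ref{suth}) with the $U$ of our
impurity. Since $U$ fixes $k$ up to a constant, (\ref{logder}) follows and (B)
is proved.

For the impurity of Ref.~\cite{BEF}, $L(u)$ is the operator ${\cal L}_{34}$ of
that work at $\lambda=-u$, followed by the graded exchange of its two spaces.
For $\alpha\geq0$ the matrix $\tilde{\cal L}$ defined there is $\alpha+2$
times an orthogonal projector, so that
${\cal L}_{34}=[\lambda-i(\frac\alpha2+1)+i\tilde{\cal L}]/
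[\lambda+i(\frac\alpha2+1)]$ is unitary for real $\lambda$. Hence (\ref{def})
holds. A voltage across any bond of either lead enters as a time dependent
phase in the hopping on that bond. The current in that lead and all its
fluctuations are then given by a convergent Dyson series in the functions
(\ref{def}). They are exactly those of the clean chain, for every $\alpha$,
$T>0$, frequency and bias. As $U$ conserves $S^z$, a magnetic field may be
included. The transmission matrix is the scalar
\begin{equation}
 s(z)=\frac{(\alpha+2)z-\alpha}{\alpha+2-\alpha z},
\end{equation}
and by (R) there is only one irreducible reflectionless impurity with this
amplitude.

%
%
We turn to (C), and let $J\neq0,\pm2$. Here two-particle states suffice. Let
$\psi$ be an eigenfunction of $H_0$, with values in $F$, which for $x_1<x_2$
is a finite sum of waves $z_1^{x_1}z_2^{x_2}\xi$. Here
$\xi\in\mathbb{C}^2\otimes\mathbb{C}^2\otimes F$, and all waves have the same
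product $\zeta=z_1z_2\neq0$. For each ordered pair of types, the eigenvalue
equation away from contact is a second order recursion in the distance of the
particles. We assume, for the pairs which occur in $\psi$, that it is solved
by two distinct waves with $|z_1|,|z_2|<1$. Then $Z\psi$ converges absolutely
and is an eigenfunction with the same energy and the same $\zeta$. In
$(Z\psi)(y)$ the terms with $x_1<y_2$ factorize, and those with $x_1\geq y_2$
sum to $O(|\zeta|^{y_2})$. Up to a remainder of this order, $Z$ thus acts by
\begin{equation}
 z_1^{x_1}z_2^{x_2}\,\xi\ \longmapsto\
 z_1^{y_1}z_2^{y_2}\,s_1(z_1)s_2(z_2)\,\xi, \label{two}
\end{equation}
where the index on $s$ now labels the particle. For the pairs in question the
remainder solves the recursion. It decays faster than either wave, since
$|\zeta|<|z_2|$. Hence it vanishes, and (\ref{two}) is exact.

We apply this first to two electrons in the empty band, in order to show that
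the impurity conserves one component of the spin. For
$\psi=z^{x_1}w^{x_2}\xi+w^{x_1}z^{x_2}\xi'$ the condition at contact is
$(1+zw)(\xi+\xi')=J|S\rangle\langle S|(w\xi+z\xi')$. With the spin exchange
$P$ its solution is $\xi'=-(1+\eta)^{-1}(1+\eta P)\xi$. By (\ref{two}),
\begin{equation}
 (1+\eta P)\,s_1(z)s_2(w)=s_1(w)s_2(z)\,(1+\eta P),\qquad
 \eta=\eta(z,w)=\frac{J(w-z)}{2+2zw-J(z+w)}. \label{ss}
\end{equation}
This holds for generic small $z,w$, and hence as an identity of rational
functions.

As in Yang's consistency argument \cite{Yang}, the arguments in
$s_1(z_1)s_2(z_2)s_3(z_3)$ can be reversed by means of (\ref{ss}) in two ways.
With $\eta_{ij}=\eta(z_i,z_j)$ the two intertwiners differ by
\begin{multline}
 (1+\eta_{23}P_{12})(1+\eta_{13}P_{23})(1+\eta_{12}P_{12})
 -(1+\eta_{12}P_{23})(1+\eta_{13}P_{12})(1+\eta_{23}P_{23})\\
 =(\eta_{12}+\eta_{23}-\eta_{13})(P_{12}-P_{23}).
\end{multline}
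At $(z_1,z_2,z_3)=(z,0,-z)$ the prefactor equals
$J(4-J^2)z^3/[(4-J^2z^2)(1-z^2)]$, so it does not vanish identically.
Therefore $P_{12}-P_{23}$ is itself an intertwiner. Setting all $z_i=z$, with
$|z|=1$, we see that it commutes with $s_1s_2s_3$.

In terms of $Q_{12}=[P_{12},s_1s_2]$ this says
$s_1^{-1}Q_{12}=Q_{23}s_3^{-1}$. Both sides must equal an operator $\rho_2$
which acts only on the second spin and on $F$. Thus
$Q_{12}=s_1\rho_2=\rho_1s_2$, and $c=s_1^{-1}\rho_1=\rho_2s_2^{-1}$ acts on
$F$ only and commutes with $s(z)$. It follows that
$c=P-(s_1s_2)P(s_1s_2)^\dagger$, which is hermitian. Multiplying by $c$ and
taking the trace gives ${\rm tr}\,c^2=0$. So $[P,s_1(z)s_2(z)]=0$, which means
that the entries of $s(z)$ commute with each other.

The derivative of (\ref{ss}) with respect to $w$ at $w=z$ now gives
$s_1^{-1}s_1'=s_2's_2^{-1}$, so this operator acts on $F$ only. By integration
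along the unit circle, so does $K=s(z)^{-1}s(w)$. Then $P$ commutes with
$s_1(z)s_2(w)=s_1(z)s_2(z)K$, and (\ref{ss}) reduces to $[K,s(z)]=0$. Hence
all the matrices $s(z)$ commute with each other, and by (\ref{schur2}) $K$ is
a number. We obtain $s(z)=\varphi(z)g$, with a scalar function $\varphi$ and a
constant unitary $g$ whose entries commute. These entries have a common
eigenvector in $F$, and by unitarity the projector on it commutes with $g$. So
$\dim F=1$ and $g\in U(2)$.

Choose the spin axis so that $g$ is diagonal. A rotation of the host spins
about this axis multiplies $U^{ba}$ by $e^{i\theta(S^z_b-S^z_a)}$ and gives a
minimal solution with the same $s$. By (R) there is a unitary on $W$ which
multiplies each word applied to $F$ by the product of these phases. Words
which transfer different amounts of $S^z$ therefore give orthogonal vectors.
This defines a number of up spins on $W$ such that $U$ conserves $N_\uparrow$.
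Rotating the $m_j$ gives a solution with the same $U$. They thus change by a
constant, which is zero because their trace is invariant. So the $m_j$
conserve $N_\uparrow$ as well.

%
%
We may now use the reference state $e=\,\uparrow$, with its own space $F$. As
shown above, its transmission matrix is diagonal in the particle type, with
entries $s_h(z)$ for the hole and $s_m(w)$ for the magnon. For one particle of
each type put $\psi=\zeta^{x_h}f(r)$, with $r=x_m-x_h\neq0$, and let
$\gamma=-J/2$. For $|r|\geq2$ the eigenvalue equation states that
$(\gamma+1/\zeta)f(r+1)+(\gamma+\zeta)f(r-1)$ is a fixed multiple of $f(r)$.
If $z^{x_h}w^{x_m}$ with $zw=\zeta$ is one solution, the other is
$z'^{\,x_h}w'^{\,x_m}$ with
\begin{equation}
 z'=w\,\frac{1+\gamma\zeta}{\gamma+\zeta},\qquad
 w'=z\,\frac{\gamma+\zeta}{1+\gamma\zeta}. \label{prime}
\end{equation}
Since the two particles have different band widths, a collision does not
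simply exchange their momenta. Let $f_\pm$ be the continuations of $f$ from
$r>0$ and from $r<0$ by the recursion. The equations at $r=\pm1$ become
\begin{equation}
 (\gamma+\zeta)f_+(0)=\gamma f(1)+\zeta f(-1),\qquad
 (\gamma+1/\zeta)f_-(0)=\gamma f(-1)+f(1)/\zeta,
\end{equation}
so that $f_-$ determines $f_+$. For $f_-(r)=w^r$ we find
$f(1)=1+\gamma(\zeta-z)$ and $f_+(0)=(\gamma f(1)+z)/(\gamma+\zeta)$. As
$z,w\to0$ both tend to $1$, while $z',w'\to0$. For generic small $z,w$ the
ratio $f(1)/f_+(0)$ is therefore neither $w$ nor $w'$, and $f_+$ contains both
waves with nonzero coefficients.

By (\ref{two}), $Z$ multiplies this eigenfunction by $s_m(w)s_h(z)$ in the
region $r<0$. Since $f_-$ determines $f_+$, it does so for $r>0$ too.
Comparing with (\ref{two}) in that region gives the rational identities
\begin{equation}
 s_m(w)s_h(z)=s_h(z)s_m(w)=s_h(z')s_m(w'). \label{fe}
\end{equation}
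The operator $s_h(z')^{-1}s_h(z)=s_m(w')s_m(w)^{-1}$ thus commutes with all
values of $s_h$ and $s_m$, and is a number by (\ref{schur2}). As $z'$ varies
at fixed $z$, and $w'$ at fixed $w$, both $s_h$ and $s_m$ are scalar functions
times constant unitaries. These unitaries commute, so again $\dim F=1$.

To solve (\ref{fe}), fix a generic $z$ and let $\zeta\to-\gamma$. Because
$\gamma^2\neq1$, (\ref{prime}) gives $w'\to0$ and $z'=\zeta/w'\to\infty$. The
last member of (\ref{fe}) behaves as a constant times a power of $w'$. The
middle member has a finite nonzero limit, so that power is zero and
$s_h(z)s_m(-\gamma/z)$ does not depend on $z$. The limit $\zeta\to-1/\gamma$
shows in the same way that $s_h(z)s_m(-1/(\gamma z))$ is constant. Together
these imply that $s_h(\gamma^2z)/s_h(z)$ is constant. The finite set of zeros
and poles of $s_h$ is then invariant under multiplication by $\gamma^2$, and
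can contain only $0$ and $\infty$. Hence
\begin{equation}
 s_h(z)=e^{i\phi_h}z^n,\qquad s_m(w)=e^{i\phi_m}w^n,\qquad n\geq0.
\end{equation}
The same transmission matrix belongs to $W=V^{\otimes n}$ with
$U=1^{\otimes n}\otimes g'$, where $g'={\rm diag}(1,e^{i\phi_m},e^{i\phi_h})$
in the basis $\uparrow,\downarrow,0$. This $U$ relabels the sites and shifts a
twisted bond by one step. It solves (\ref{suth}) because $g'\otimes g'$
commutes with $h$, and it has property (i) because any state of the $n$ sites
can be fed in. By (R) our impurity has the same $U$ in a suitable basis, and
hence the same $k$ up to a constant. Conversely, these impurities can be moved
and are therefore reflectionless. This completes the proof of (C).

%
%
To summarize, we have determined when a finite, charge conserving impurity in
the $t$-$J$ chain is free of backscattering. At the supersymmetric point this
property is equivalent to integrability by the QISM, and the $L$-operator can
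be reconstructed from the hamiltonian. The model of Ref.~\cite{BEF} is
transparent far beyond the ground state stiffness. Its energy dependent phase
shift, however, cannot be realized without backscattering by any finite
impurity once $J$ is detuned, however slightly.

The value $J=0$ has to be excluded. There the order of the spins is conserved,
and (\ref{suth}) is solved with $m=0$ by any $U$ which is trivial on empty
sites and couples the spin of an electron to $W$ by an arbitrary unitary. We
also note that (\ref{def}) is a condition at all energies. Our results do not
forbid tuning the $2k_F$ amplitude to zero at a single density, and they do
not address the renormalization group flow away from the reflectionless
impurities.

\end{document}
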